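\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\spn}{\mathrm{span}}

\title{An Optimal Approximation Algorithm for\\ Maximum-Weight Stable Matching with Ties and Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the approximability of finding a maximum-weight stable matching in a many-to-many model with ties and arbitrary matroid constraints on both sides. Suppose that whenever a worker (resp.\ a firm) strictly prefers a contract $e$ to a contract $e'$, the weight of $e'$ is at most $\lambda_W$ (resp.\ $\lambda_F$) times that of $e$. We give a polynomial-time algorithm with approximation ratio
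\[
\max\Bigl\{1,\ \lambda_W,\ \lambda_F,\ \frac{1+\lambda_W+\lambda_F}{2}\Bigr\}.
\]
In particular, the ratio $\frac32$ known for cardinality holds for every weight function under which no agent strictly prefers a lighter contract. Our ratio is optimal for all $\lambda_W$ and $\lambda_F$. This holds unconditionally in the independence oracle model, and under the Small Set Expansion Hypothesis for one-to-one markets.

When preferences are arbitrary partial orders, we show that the optimal ratio in the oracle model is $\max\{1,\lambda_W+\lambda_F\}$.
\end{abstract}

\section{Introduction}
In the {\em stable marriage problem} of Gale and Shapley \cite{GS62}, two sets of agents rank each other, and we seek a matching from which no pair wishes to deviate. Once the lists are incomplete and contain ties, stable matchings may differ in size. Finding a largest one, a problem called {\sc max-smti}, is NP-hard \cite{MIIMM02}. McDermid \cite{McDermid09}, Paluch \cite{Paluch14}, and Kir\'aly \cite{Kiraly13} gave $\frac32$-approximation algorithms for it. Better constants are known when ties are short or occur on one side only \cite{IMY14,KPT20,LP22}. In general, Dudycz, Manurangsi, and Marcinkowski \cite{DMM21} ruled out any constant below $\frac32$ under the Small Set Expansion Hypothesis or the Strong Unique Games Conjecture.

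The ratio $\frac32$ has since been carried over to markets with constraints. Yokoi \cite{Yokoi21} attained it for many-to-many markets with laminar constraints and, more generally, base-orderable matroids. Her algorithm replaces each contract with three copies and computes a matroid-kernel \cite{Fleiner01}. Cs\'aji, Kir\'aly, and Yokoi \cite{CKY} extended this result to all matroids and to preferences given by interval orders, and Cs\'aji \cite{Csaji23} extended it to further notions of stability. In all of these results, the objective is cardinality.

\smallskip
This paper extends Yokoi's theorem from cardinality to weight. A market designer often values some contracts more than others, for example those that serve a priority group or an understaffed region. For stable marriage without ties, a maximum-weight stable matching can be found efficiently \cite{ILG87}. With ties, no ratio is attainable for unrestricted weights unless $\mathrm{P}=\mathrm{NP}$, because it is NP-complete to decide whether a given pair belongs to some stable matching \cite{MIIMM02}. Any guarantee must therefore depend on how far the weights disagree with the preferences.

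Earlier work on weights and ties has mainly treated one-to-one markets in which the weights are derived from the agents' utilities. When all agents rank their partners by a common edge weight, every stable matching is a $2$-approximation \cite{ADN13}. Deligkas, Mertzios, and Spirakis \cite{DMS17} showed that this case is solvable exactly if distinct weights differ by a factor of at least two, and APX-complete for any smaller factor. The welfare of approximately stable matchings is compared with the unconstrained optimum in \cite{ADN13,FKS26}.

\bigskip
\noindent\textbf{\textsf{Our Contribution.}}~
We allow arbitrary matroids, arbitrary lists with ties, and weights $\omega$ on the contracts. Let $\lambda_W$ be an upper bound on $\omega(e')/\omega(e)$ over all pairs such that a worker strictly prefers $e$ to $e'$, and define $\lambda_F$ likewise for firms. We show that the optimal approximation ratio is exactly
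\begin{equation}\label{eq:rho}
\rho=\max\Bigl\{1,\ \lambda_W,\ \lambda_F,\ \frac{1+\lambda_W+\lambda_F}{2}\Bigr\}.
\end{equation}
Theorems~\ref{thm:main} and~\ref{thm:alg} give a polynomial-time algorithm with this ratio, and Theorem~\ref{thm:lower} gives the matching lower bound for every pair $(\lambda_W,\lambda_F)$. Unit weights have $\lambda_W=\lambda_F=1$, so we recover the ratio of \cite{Yokoi21} and that of \cite{CKY} for ties, although with a larger running time. For weights in an interval $[1,U]$, the cardinality algorithms guarantee $\frac32U$, whereas we obtain the optimal ratio $U+\frac12$.

As in \cite{Yokoi21}, we solve an auxiliary market and analyze its solution statically, treating the two sides symmetrically. In place of three copies, each contract has a continuum of versions, one for each way of dividing its weight between the worker and the firm. Dividing weights is the idea behind Frank's algorithm for weighted matroid intersection \cite{Frank81}, but by itself it ignores stability. We therefore promote a version in an agent's order as the agent's share passes certain thresholds. This is a form of Kir\'aly's promotion \cite{Kiraly13}; finely graded priorities were used for one-sided ties by Lam and Plaxton \cite{LP22}.

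The main point is the choice of the promotion rule. It ensures that a smaller share can beat a larger one only if the agent strictly prefers the contract with the smaller share. Since the optimal matching is stable, each contract of our solution then causes a loss at no more than one of its two agents. To handle general matroids, we use an exchange property from \cite{CKY}. The auxiliary market is closely related to the markets with bounded side payments of Eriksson and Karlander \cite{EK00} and Fujishige and Tamura \cite{FT07}. We give a self-contained algorithm for it in the style of \cite{Frank81,FT07}.

Finally, we examine preferences more general than lists with ties. For partial orders, the optimal ratio is $\max\{1,\lambda_W+\lambda_F\}$. For interval orders with $\lambda_W=\lambda_F$, the ratio \eqref{eq:rho} is still attainable in one-to-one markets. We prove that it is not always attainable under matroid constraints, so our main theorem cannot be extended to interval orders over the whole parameter range.

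\bigskip
\noindent\textbf{\textsf{Paper Organization.}}~
We define the model in Section~\ref{sec:formulation} and the algorithm in Section~\ref{sec:alg}. Section~\ref{sec:matroids} collects the matroid tools. We prove the approximation ratio in Section~\ref{sec:correctness}, the running time in Section~\ref{sec:complexity}, and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:beyond} treats partial orders and interval orders.

\smallskip
We abbreviate $S\cup\{e\}$ and $S\setminus\{e\}$ to $S+e$ and $S-e$. For a function $c$, we write $c(S)=\sum_{e\in S}c(e)$.

\section{Problem Formulation}\label{sec:formulation}
We use the model of \cite{Yokoi21}, with general matroids and with weights. There are disjoint finite sets $W$ of {\em workers} and $F$ of {\em firms}, together called {\em agents}, and a set $E$ of $n$ {\em contracts}. Each contract joins one worker and one firm, and parallel contracts are allowed. Let $E_a$ be the set of contracts of an agent $a$, and let $M_a=M\cap E_a$ for $M\subseteq E$.

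Each agent $a$ has a matroid $(E_a,\I_a)$, given by an independence oracle, and a strict partial order $\succ_a$ on $E_a$. Until Section~\ref{sec:beyond}, each $\succ_a$ is a {\em list with ties}. This means that there is a function $t_a\colon E_a\to\{1,\dots,n\}$ such that $e\succ_a e'$ if and only if $t_a(e)>t_a(e')$. A matroid is {\em laminar} if it is defined by upper quotas on a family of sets any two of which are nested or disjoint. We say that $a$ {\em has quota $q$} if $\I_a$ consists of the sets of size at most $q$. A market is {\em one-to-one} if every agent has quota one.

A set $M\subseteq E$ is a {\em matching} if $M_a\in\I_a$ for every agent $a$. A contract $e\in E_a\setminus M$ is {\em free for $a$} in $M$ if
\begin{itemize}
\item $M_a+e\in\I_a$, or
\item $M_a+e-e'\in\I_a$ for some $e'\in M_a$ with $e\succ_a e'$.
\end{itemize}
A contract {\em blocks} $M$ if it is free for both of its agents, and $M$ is {\em stable} if no contract blocks it. We write $(E,\I_W)$ and $(E,\I_F)$ for the direct sums of the workers' and the firms' matroids. The matchings are then the members of $\I_W\cap\I_F$.

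Each contract has a rational weight $\omega(e)\ge0$. Our goal is to approximate a stable matching $M_{\rm OPT}$ of maximum weight. For rational $\lambda_W,\lambda_F\ge0$, put $\lambda_a=\lambda_W$ for $a\in W$ and $\lambda_a=\lambda_F$ for $a\in F$. An instance is {\em $(\lambda_W,\lambda_F)$-bounded} if
\begin{equation}\label{eq:bounded}
e\succ_a e'\quad\Longrightarrow\quad \omega(e')\le\lambda_a\,\omega(e)
\end{equation}
for every agent $a$. No condition is placed on tied contracts. Every instance with positive weights is bounded for some parameters, and the smallest ones can be read off the input. Throughout, $\rho$ is given by \eqref{eq:rho} and $\Lambda=\lambda_W+\lambda_F$.

\begin{remark}
The following cases illustrate the parameters.
\begin{itemize}
\item If no agent strictly prefers a lighter contract, then $\rho\le\frac32$. The weights may have an arbitrarily large range, and an agent may rank contracts of equal weight in any way.
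\item If all weights lie in $[1,U]$, then $\rho\le U+\frac12$.
\item If each worker has a value in $[1,U]$ and a contract weighs the value of its worker, then we can take $\lambda_W=1$ and $\lambda_F=U$, which gives $\rho=\max\{U,1+\frac U2\}$.
\item We have $\rho=1$ if and only if $\Lambda\le1$. This includes weighted matroid intersection and, for bipartite graphs, the exactly solvable case of \cite{DMS17} mentioned above.
\end{itemize}
\end{remark}

\section{Algorithm}\label{sec:alg}
We first describe the form of the auxiliary market. For a matroid $(E,\I)$ and $c\colon E\to\R_+$, call a set {\em $c$-maximum in $\I$} if it maximizes $c$ among the members of $\I$.

\begin{definition}
A {\em track} is a polygonal path in $\R_+^2$ from a point of the horizontal axis to a point of the vertical axis, each of whose segments has direction $(-1,0)$, $(0,1)$, or $(-1,1)$. Given a track $\Gamma_e$ for each $e\in E$, an {\em equilibrium} is a triple $(M,x,y)$ such that $(x(e),y(e))\in\Gamma_e$ for all $e\in E$, and $M$ is both $x$-maximum in $\I_W$ and $y$-maximum in $\I_F$.
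\end{definition}

We build the tracks from ranks and thresholds. The {\em ranks} are integers $1\le\lo_a(e)\le\hi_a(e)\le2n$, defined for $e\in E_a$, such that
\begin{itemize}
\item[(R1)] $g\succ_a e$ implies $\lo_a(g)>\hi_a(e)$, and
\item[(R2)] $\lo_a(g)>\hi_a(e)$ implies $\omega(e)\le\lambda_a\omega(g)$.
\end{itemize}
The {\em thresholds} of a contract $e$ joining $w$ and $f$ are numbers $\theta_w(e),\theta_f(e)\ge0$ with sum $\omega(e)$. The general form is needed only in Section~\ref{sec:beyond}. For lists with ties, we take
\begin{equation}\label{eq:choice}
\lo_a=\hi_a=t_a,\qquad \theta_a(e)=\alpha_a\omega(e),
\end{equation}
where $\alpha_a$ equals $\alpha_W=\max\{0,\lambda_W-\rho+1\}$ for workers and $\alpha_F=1-\alpha_W$ for firms. By \eqref{eq:rho}, we have $\alpha_W\le1$ and $\lambda_F+\alpha_W\le\rho$. Hence
\begin{equation}\label{eq:alpha}
\alpha_a\ge0\quad\text{and}\quad\lambda_a-\alpha_a\le\rho-1\qquad\text{for every agent }a.
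\end{equation}

Let $L=1+\max_{e\in E}\omega(e)$. For $e\in E_a$ and a {\em share} $s\ge0$, define
\begin{align*}
h_a(s)&=\max\bigl(\{0\}\cup\{\lo_a(g)\mid g\in E_a,\ \theta_a(g)\le s\}\bigr),\\
\ell_a(e,s)&=\min\{\hi_a(e),\,h_a(s)\},\\
\kappa_a(e,s)&=s+L\cdot\ell_a(e,s).
\end{align*}
We regard $\kappa_a(e,s)$ as the value to $a$ of the contract $e$ with share $s$. A share $s$ pays for the rank of any contract whose threshold is at most $s$, but $e$ never rises above its own rank.

Define $\kappa^-_a(e,s)$ in the same way, with $\theta_a(g)\le s$ replaced by $\theta_a(g)<s$. The function $\kappa_a(e,\cdot)$ is right-continuous and has slope one apart from upward jumps. Its left limit at $s>0$ is $\kappa^-_a(e,s)$. Moreover, $\kappa^-_a(e,0)=0$ and
\begin{equation}\label{eq:left}
\kappa^-_a(e,s')\ge s'+L\cdot\ell_a(e,s)\qquad\text{whenever } s'>s.
\end{equation}

Let $e$ join $w$ and $f$. For $s\in[0,\omega(e)]$ and $\bar s=\omega(e)-s$, let $\Gamma_e(s)$ be the path
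\[
\bigl(\kappa_w(e,s),\,\kappa^-_f(e,\bar s)\bigr)\ \to\
\bigl(\kappa_w(e,s),\,\kappa_f(e,\bar s)\bigr)\ \to\
\bigl(\kappa^-_w(e,s),\,\kappa_f(e,\bar s)\bigr).
\]
This is a single point for all but $O(n)$ values of $s$. Between those values, the point moves in direction $(-1,1)$ as $s$ decreases. Letting $s$ decrease from $\omega(e)$ to $0$, we obtain a track $\Gamma_e$ with $O(n)$ segments. These tracks form the {\em auxiliary market}.

For example, with unit weights and $\lambda_W=\lambda_F=1$, a track has a diagonal part, a corner at $s=\frac12$, and another diagonal part. These play the roles of the three copies in \cite{Yokoi21}.

\begin{theorem}\label{thm:main}
Consider a $(\lambda_W,\lambda_F)$-bounded instance whose preferences are lists with ties. For every equilibrium $(M,x,y)$ of the auxiliary market defined by \eqref{eq:choice}, the set $M$ is a stable matching and $\omega(M)\ge\omega(M_{\rm OPT})/\rho$.
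\end{theorem}

\begin{algorithm}[htb]
\caption{\sf ~$\rho$-approximation algorithm for maximum-weight stable matching}\label{alg1}
\begin{algorithmic}[1]
\REQUIRE A $(\lambda_W,\lambda_F)$-bounded instance.
\ENSURE A stable matching $M$ with $\omega(M)\ge\omega(M_{\rm OPT})/\rho$.
\STATE Compute the ranks, the thresholds, and the tracks $\Gamma_e$ $(e\in E)$.
\STATE Compute an equilibrium $(M,x,y)$.
\STATE Return $M$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
The auxiliary market has an equilibrium. Algorithm~\ref{alg1} can be implemented with $O(n^5)$ arithmetic operations and oracle calls, on numbers of polynomial size.
\end{theorem}

The next theorem shows that the ratio cannot be improved. Randomized algorithms are required to succeed with probability at least $\frac23$.

\begin{theorem}\label{thm:lower}
Fix $\lambda_W,\lambda_F$ and a constant $\rho'$ with $1\le\rho'<\rho$. Consider $(\lambda_W,\lambda_F)$-bounded instances whose preferences are lists with ties.
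\begin{itemize}
\item[\rm(i)] Every randomized $\rho'$-approximation algorithm needs $2^{\Omega(n)}$ oracle calls, even if all matroids are laminar.
\item[\rm(ii)] Under the assumptions of Theorem~\ref{thm:DMM} below, there is no polynomial-time $\rho'$-approximation algorithm, even for one-to-one markets.
\end{itemize}
\end{theorem}

\section{Exchanges in Matroids}\label{sec:matroids}
Let $(E,\I)$ be a matroid and let $c\colon E\to\R_+$. We use two standard facts \cite[Chapters 39 and 40]{Schrijver}. First, $X\in\I$ is $c$-maximum if and only if the following hold for all $u\in X$ and $v\notin X$:
\begin{itemize}
\item[(O1)] $X+v\in\I$ implies $c(v)=0$;
\item[(O2)] $X-u+v\in\I$ implies $c(u)\ge c(v)$.
\end{itemize}
Second, let $X\in\I$ and $|X'|=|X|$. Join $u\in X\setminus X'$ to $v\in X'\setminus X$ when $X-u+v\in\I$. If this bipartite graph has a unique perfect matching, then $X'\in\I$. We refer to this as the {\em unique matching lemma}.

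The next lemma is a version of the exchange theorem of Cs\'aji, Kir\'aly, and Yokoi \cite{CKY}, who stated it for two disjoint bases and a total order. We prove the form that we need.

\begin{lemma}\label{lem:exchange}
Let $X$ be $c$-maximum in $\I$, let $N\in\I$, and put $N^+=\{e\in N\mid c(e)>0\}$. There is an injection $\varphi\colon N^+\to X$ such that $c(\varphi(e))\ge c(e)$ and $\varphi(e)\notin\spn(N-e)$ for every $e\in N^+$.
\end{lemma}
\begin{proof}
We verify Hall's condition. For $Y\subseteq N^+$, let $D$ be the set of $g\in X$ such that $c(g)\ge c(e)$ and $g\notin\spn(N-e)$ for some $e\in Y$. Put $Z=\spn((N\setminus Y)\cup D)$. It suffices to show $Y\subseteq Z$, because then $N\subseteq Z$ and so $|N|\le|N\setminus Y|+|D|$.

Otherwise, choose $e\in Y\setminus Z$ with $c(e)$ largest. By (O1) and (O2), $e$ is spanned by $\{g\in X\mid c(g)\ge c(e)\}$. Hence there is $g\in X\setminus Z$ with $c(g)\ge c(e)$. Let $Y'=\{e'\in Y\mid c(e')\le c(g)\}$, which contains $e$. As $g\notin D$, we have $g\in\spn(N-e')$ for all $e'\in Y'$. Since $N$ is independent, this gives $g\in\spn(N\setminus Y')$. But $N\setminus Y'\subseteq Z$ by the choice of $e$. Thus $g\in Z$, a contradiction.
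\end{proof}

\section{Correctness}\label{sec:correctness}
In this section we prove Theorem~\ref{thm:main}. Observation~\ref{obs:keys} and Lemmas~\ref{lem:stable} and~\ref{lem:inversion} hold for any partial orders, any ranks satisfying (R1), and any thresholds.

Fix an equilibrium $(M,x,y)$. For a contract $e$ joining $w$ and $f$, let $s$ be such that $(x(e),y(e))\in\Gamma_e(s)$. Define the {\em keys} and the {\em shares} of $e$ by
\[
k_w(e)=x(e),\qquad k_f(e)=y(e),\qquad p_w(e)=s,\qquad p_f(e)=\omega(e)-s.
\]
Then $M_a$ is $k_a$-maximum in $\I_a$ for every agent $a$, and every $S\subseteq E$ satisfies
\begin{equation}\label{eq:split}
\omega(S)=\sum_{a\in W\cup F}p_a(S_a).
\end{equation}

\begin{observation}\label{obs:keys}
Every contract $e$ has the following properties.
\begin{itemize}
\item[\rm(a)] Both agents $a$ of $e$ satisfy $p_a(e)\le\kappa^-_a(e,p_a(e))\le k_a(e)\le\kappa_a(e,p_a(e))$.
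\item[\rm(b)] At least one agent $a$ of $e$ satisfies $k_a(e)\ge L\cdot\lo_a(e)$.
\end{itemize}
\end{observation}
\begin{proof}
Part (a) follows from the definition of $\Gamma_e(s)$. For (b), note that $\ell_a(e,\theta_a(e))\ge\lo_a(e)$. If $p_a(e)>\theta_a(e)$ for one of the two agents, then (b) follows from (a) and \eqref{eq:left}. Otherwise both shares equal the thresholds, since each pair sums to $\omega(e)$. At every point of $\Gamma_e(s)$, one of the agents has $k_a(e)=\kappa_a(e,p_a(e))$, and (b) holds for that agent.
\end{proof}

\begin{lemma}\label{lem:stable}
The set $M$ is a stable matching.
\end{lemma}
\begin{proof}
By definition, $M\in\I_W\cap\I_F$. Take $e\notin M$ and let $a$ be as in Observation~\ref{obs:keys}(b). Since $k_a(e)>0$, (O1) gives $M_a+e\notin\I_a$. If $e'\in M_a$ and $e\succ_a e'$, then (R1) gives
\[
k_a(e')\le\omega(e')+L\cdot\hi_a(e')<L\cdot(\hi_a(e')+1)\le L\cdot\lo_a(e)\le k_a(e).
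\]
By (O2), we get $M_a+e-e'\notin\I_a$. Therefore $e$ is not free for $a$.
\end{proof}

We next describe when keys and shares can order two contracts differently.

\begin{lemma}\label{lem:inversion}
Suppose that $g,e\in E_a$ satisfy $k_a(g)\ge k_a(e)$ and $p_a(g)<p_a(e)$. Then
\[
\hi_a(e)<\hi_a(g)\qquad\text{and}\qquad \hi_a(e)<h_a(p_a(g)).
\]
In particular, there is $g'\in E_a$ with $\theta_a(g')\le p_a(g)$ and $\lo_a(g')>\hi_a(e)$.
\end{lemma}
\begin{proof}
Put $s=p_a(g)$ and $s'=p_a(e)$. By Observation~\ref{obs:keys}(a) and \eqref{eq:left},
\[
s+L\cdot\ell_a(g,s)\ \ge\ k_a(g)\ \ge\ k_a(e)\ \ge\ s'+L\cdot\ell_a(e,s).
\]
As $s<s'$, this yields $\min\{\hi_a(g),h_a(s)\}>\min\{\hi_a(e),h_a(s)\}$. The minimum on the right must then be $\hi_a(e)$, which proves both inequalities. The last statement follows from the definition of $h_a$.
\end{proof}

We now use the choice \eqref{eq:choice} for lists with ties.

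\begin{lemma}\label{lem:approx}
Every stable matching $N$ satisfies $\omega(N)\le\rho\cdot\omega(M)$.
\end{lemma}
\begin{proof}
For an agent $a$, let $D_a$ be the set of contracts in $M_a\setminus N$ that are free for $a$ in $N$. We claim that
\begin{equation}\label{eq:agent}
p_a(N_a)\le p_a(M_a)+(\rho-1)\,\omega(D_a).
\end{equation}
Apply Lemma~\ref{lem:exchange} to $M_a$, $N_a$, and $k_a$, and let $\varphi$ be the resulting injection. Contracts of key zero have share zero. So it suffices to show that if $g=\varphi(e)$ and $p_a(g)<p_a(e)$, then $g\in D_a$ and $p_a(e)-p_a(g)\le(\rho-1)\omega(g)$.

For such a pair, Lemma~\ref{lem:inversion} gives $t_a(g)>t_a(e)$, that is, $g\succ_a e$. Since $g\ne e$ and $g\notin\spn(N_a-e)$, we have $g\notin N$ and $N_a-e+g\in\I_a$. Hence $g\in D_a$.

Let $g'$ be as in Lemma~\ref{lem:inversion}. By (R2),
\[
\alpha_a\omega(g')\le p_a(g)<p_a(e)\le\omega(e)\le\lambda_a\omega(g').
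\]
It follows that $\lambda_a>\alpha_a\ge0$ and $p_a(g)\ge(\alpha_a/\lambda_a)\,\omega(e)$. Also, $\omega(e)\le\lambda_a\omega(g)$ by \eqref{eq:bounded}. Using \eqref{eq:alpha}, we obtain
\[
p_a(e)-p_a(g)\le\Bigl(1-\frac{\alpha_a}{\lambda_a}\Bigr)\omega(e)\le(\lambda_a-\alpha_a)\,\omega(g)\le(\rho-1)\,\omega(g).
\]
This proves \eqref{eq:agent}.

A contract lying in $D_a$ for both of its agents would block $N$. The sets $D_a$ are therefore disjoint subsets of $M$. Summing \eqref{eq:agent} over all agents and using \eqref{eq:split} gives $\omega(N)\le\omega(M)+(\rho-1)\omega(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Stability is Lemma~\ref{lem:stable}, and the ratio is Lemma~\ref{lem:approx} with $N=M_{\rm OPT}$.
\end{proof}

\section{Time Complexity}\label{sec:complexity}
We show how to compute an equilibrium for arbitrary tracks.

\begin{lemma}\label{lem:equilibrium}
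For any tracks with $\sigma$ segments in total, an equilibrium exists and can be found with $O(n^3(n+\sigma))$ arithmetic operations and oracle calls.
\end{lemma}

\subsection{The Procedure}
Each contract $e$ moves forward along its track, and $(x(e),y(e))$ denotes its current position. We maintain two sets $A$ and $S$, which may be viewed as the proposed and the accepted contracts, such that
\begin{equation}\label{eq:invariant}
S\subseteq A,\qquad A\text{ is $x$-maximum in }\I_W,\qquad S\text{ is $y$-maximum in }\I_F.
\end{equation}
Initially every contract is at the start of its track, so $y=0$. We set $S=\emptyset$ and find $A$ greedily. When $A=S$, the triple $(S,x,y)$ is an equilibrium and we stop.

A contract $e$ is {\em finished} if $x(e)=0$. Otherwise it has {\em type} H, V, or D, according to whether the direction in which it would move next is $(-1,0)$, $(0,1)$, or $(-1,1)$. It is {\em falling} if it has type H or D, and {\em rising} if it has type V or D. Define a directed graph on $E$ with the following arcs $(u,v)$:
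\begin{itemize}
\item {\em $x$-arcs}: $u\in A$ is falling, $v\notin A$, $A-u+v\in\I_W$, and $x(u)=x(v)$;
\item {\em $y$-arcs}: $u\notin S$ is rising, $S+u\notin\I_F$, $v\in S$, $S+u-v\in\I_F$, and $y(u)=y(v)$.
\end{itemize}
A contract $v$ is a {\em terminal} in the following four cases:
\begin{itemize}
\item[(T1)] $v\notin S$ is rising and $S+v\in\I_F$;
\item[(T2)] $v\in A$ is finished;
\item[(T3)] $v\notin A$ has type V and $S+v\notin\I_F$;
\item[(T4)] $v\in S$ has type H.
\end{itemize}
While $A\ne S$, we choose a {\em root} $r\in A\setminus S$, which we keep until the next exchange step. Let $R$ be the set of contracts reachable from $r$, including $r$ itself. We perform one of two steps.

\medskip
\noindent{\bf Exchange step.} If $R$ contains a terminal, take a shortest path $P$ from $r$ to a terminal, possibly of length zero. For each $x$-arc $(u,v)$ of $P$, replace $u$ by $v$ in $A$. For each $y$-arc $(u,v)$ of $P$, replace $v$ by $u$ in $S$. Then add the last vertex of $P$ to $S$ if it was of kind (T1), and delete it from $A$ if it was of kind (T2).

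\medskip
\noindent{\bf Moving step.} Suppose that $R$ contains no terminal. A contract in $R\setminus A$ is the head of an $x$-arc, so its $x$-coordinate is positive. By (T2), no contract in $R$ is then finished. By (T1), (T3), and (T4),
\begin{equation}\label{eq:closed}
\text{all contracts in $R\setminus A$ are falling, and all contracts in $R\cap S$ are rising.}
\end{equation}
Move every contract in $R$ by $\tau$ times its direction vector, where $\tau$ is the smallest of the following quantities:
\begin{itemize}
\item the time that a contract in $R$ needs to complete its current segment;
\item $x(u)-x(v)$, for falling $u\in R\cap A$ and $v\notin A\cup R$ with $A-u+v\in\I_W$;
\item $y(v)-y(u)$, for rising $u\in R\setminus S$ and $v\in S\setminus R$ with $S+u-v\in\I_F$.
\end{itemize}
The differences are nonnegative by (O2), and nonzero because no arc leaves $R$. Hence $\tau>0$.

\subsection{Analysis of the Procedure}
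\begin{proof}[Proof of Lemma~\ref{lem:equilibrium}]
We show that both steps preserve \eqref{eq:invariant}, and then count the steps.

\smallskip
{\em Moving steps.} Condition (O1) persists for $A$ because $x$ does not increase and stays nonnegative. It persists for $S$ because $R$ contains no terminal of kind (T1). Condition (O2) for $A$ can be endangered only by a falling $u\in R\cap A$ and some $v\notin A$. If $v\in R$, then $x(u)$ and $x(v)$ decrease equally by \eqref{eq:closed}. If $v\notin R$, then the choice of $\tau$ preserves the inequality. The argument for $S$ is symmetric. If no contract completes a segment, then the arcs inside $R$ survive and a new arc leaves $R$, so $R$ grows.

\smallskip
{\em Exchange steps.} Let $(u_1,v_1),\dots,(u_m,v_m)$ be the $x$-arcs of $P$ in order. Consider any perfect matching between the $u_i$ and the $v_j$ that uses only pairs with $A-u_i+v_j\in\I_W$. Each such pair has $x(u_i)\ge x(v_j)$ by (O2). Since $\sum_ix(u_i)=\sum_jx(v_j)$, equality holds for all matched pairs, so they are $x$-arcs. No $x$-arc $(u_i,v_j)$ has $i<j$, as $P$ is shortest. The perfect matching is therefore unique. By the unique matching lemma, the replacements keep $A$ independent. They also preserve $x(A)$, and so does the deletion of a finished contract. Thus $A$ remains $x$-maximum.

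By the same argument, the replacements along $y$-arcs keep $S$ independent and preserve $y(S)$. They also preserve the span of $S$, because each added contract was spanned by $S$. Hence a terminal of kind (T1) can still be added, and $S$ remains $y$-maximum.

To see that $S\subseteq A$ is preserved, note that $x$-arcs end outside $A$ and $y$-arcs end in $S$. So the two kinds of arcs alternate along $P$, and the vertices of $P$ change their places as follows.
\begin{itemize}
\item An inner vertex moves from $E\setminus A$ to $S$, or from $S$ to $E\setminus A$. It has an outgoing arc and is not a terminal, so it has type D.
\item The root moves from $A\setminus S$ either to $E\setminus A$, in which case it is falling or finished, or to $S$, in which case it is rising.
\item A last vertex other than the root moves from $E\setminus A$ to $S$ in case (T1), from $S$ to $E\setminus A$ in case (T2), from $E\setminus A$ to $A\setminus S$ in case (T3), and from $S$ to $A\setminus S$ in case (T4).
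\end{itemize}
No contract ends up in $S\setminus A$.

\smallskip
{\em Number of steps.} Assign a {\em stage} to each contract according to the following table.
\begin{center}
\begin{tabular}{c|cccc}
 & type H & type V & type D & finished\\\hline
$S$ & 0 & 2 & 1 & 0\\
$A\setminus S$ & 1 & 1 & 0 & 0\\
$E\setminus A$ & 2 & 0 & 1 & 1
\end{tabular}
\end{center}
By the list above, an exchange step raises the stage of the root and lowers no stage. Consider the sum of all stages plus three times the number of completed segments. This potential never decreases and is at most $2n+3\sigma$. It increases at every exchange step and at every moving step that completes a segment. Any other step enlarges $R$, so at most $n$ such steps occur in a row. There are thus $O(n(n+\sigma))$ steps, each using $O(n^2)$ operations and oracle calls.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The tracks can be built with $O(n^3)$ operations and have $\sigma=O(n^2)$ segments, so Lemma~\ref{lem:equilibrium} gives the bound. The procedure only adds, subtracts, and compares numbers. All coordinates therefore remain multiples of the reciprocal of a common denominator of the weights and thresholds, and they lie in $[0,(2n+1)L]$.
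\end{proof}

\section{Optimality of the Approximation Ratio}\label{sec:lower}
We prove Theorem~\ref{thm:lower} by reduction from a problem without preferences or weights. A {\em base market of size $r$} consists of agents, contracts, and matroids, together with integers $b_a$, where $b_a$ is at least the rank of $\I_a$ and $\sum_{w\in W}b_w=\sum_{f\in F}b_f=r$. Fix a rational $\eta$ with $0<\eta<\frac14$. Call a base market {\em low} if it has an inclusion-wise maximal matching of size at most $(\frac12+\eta)r$. Call it {\em high} if all its maximal matchings have size at least $(1-\eta)r$.

A bipartite graph with $r$ vertices on each side is a one-to-one base market with all $b_a=1$. We use the following result.

\begin{theorem}[Dudycz, Manurangsi, and Marcinkowski \cite{DMM21}]\label{thm:DMM}
Assume $\mathrm{NP}\not\subseteq\mathrm{BPP}$, and assume the Small Set Expansion Hypothesis or the Strong Unique Games Conjecture. For every fixed $\eta$, no polynomial-time algorithm distinguishes low from high bipartite graphs with equally many vertices on the two sides.
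\end{theorem}

\subsection{The Reduction}
A {\em pendant contract} of $a$ is a contract between $a$ and a new agent who has quota one and no other contract. The first construction below is a weighted version of the usual reduction from minimum maximal matching to {\sc max-smti} (see \cite{DMM21}).

\begin{lemma}\label{lem:reduction}
Let $1\le\rho'<\rho$ and let $\eta$ be small enough. From a base market of size $r$, one can construct a $(\lambda_W,\lambda_F)$-bounded instance whose optimum is at most $B$ if the base market is high, and greater than $\rho'B$ if it is low. The number $B$ depends only on $r$ and the fixed parameters. The construction preserves laminarity and the property of being one-to-one.
\end{lemma}
\begin{proof}
Whenever we give new contracts to an old agent $a$, we declare a set feasible for $a$ if its old part belongs to $\I_a$ and its total size is at most $b_a$. This defines a matroid, which is laminar if $\I_a$ is. The old contracts of $a$ form one tie, which is preferred to a tie consisting of the new ones. Old contracts have weight $1$. For a matching $M$, let $K$ denote its old part.

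\smallskip
{\em Case 1: $\rho=(1+\Lambda)/2$.} Here $\Lambda>1$. Give each old agent $a$ exactly $b_a$ pendant contracts of weight $\lambda_a$. We claim that $M$ is stable if and only if $K$ is maximal in the base market and $|M_a|=b_a$ for all old agents $a$.

If $|M_a|<b_a$, then an unused pendant contract blocks $M$. If all old agents are full and $K+e$ is a matching of the base market, then both agents of $e$ hold a pendant contract, so $e$ blocks $M$. Conversely, suppose that the two conditions hold. An unused pendant contract is not free for its old agent. An old contract $e\notin K$ has an agent $a$ with $K_a+e\notin\I_a$, and dropping a pendant contract does not change this. So $M$ is stable.

The weight of such a matching is $|K|+\Lambda(r-|K|)$. The optimum is thus at most $B=r+(\Lambda-1)\eta r$ in the high case, and at least $\rho r-(\Lambda-1)\eta r$ in the low case.

\smallskip
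{\em Case 2: $\rho=\lambda_W$.} Here $\lambda_W>1$; the case $\rho=\lambda_F$ is symmetric. Let $q=r-\lfloor(\frac12+\eta)r\rfloor$. Add $q$ {\em pool firms} of quota one, and join each of them to each old worker by a contract of weight $1$. Add a worker $w^*$ of quota one, and join her to each pool firm by a contract of weight $H=r/\eta$. She is indifferent among these and prefers them to a pendant contract $e^*$ of weight $\lambda_WH$. No firm has any strict preference.

Suppose that a stable matching $M$ contains $e^*$. Every pool firm is then matched to an old worker, since otherwise its contract with $w^*$ blocks $M$. Hence $|K|\le r-q<(1-\eta)r$. Moreover, $K$ is maximal. Indeed, if $K+e$ were a matching of the base market, then $e$ would be free for its firm, and its worker would have a vacancy or a new contract to drop. So the base market is not high. Consequently, in the high case the optimum is at most $B=H+r=(1+\eta)H$.

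In the low case, take a maximal $K$ with $|K|\le r-q$. Assign all pool firms to vacancies of old workers, and add $e^*$. The pool firms are full and indifferent, and unused old contracts do not block by the argument of Case 1. This matching is stable and has weight at least $\lambda_WH$.

\smallskip
In both cases the instance satisfies \eqref{eq:bounded}, and the ratio of the two bounds tends to $\rho$ as $\eta\to0$.
\end{proof}

\subsection{Hidden Quotas}
For oracle lower bounds, we use the standard technique of hiding a random set (see, e.g., \cite{SF11}). We compare a {\em plain} instance with a random {\em modified} instance that differs only in its matroids. Suppose that each fixed query is answered differently with probability at most $\delta$. Suppose also that, with probability $1-o(1)$, the optimum of the modified instance exceeds $\rho'$ times that of the plain one.

Fix the coin tosses of an algorithm making at most $T$ queries, and apply the union bound to its queries on the plain instance. With probability at least $1-T\delta$, it gives the same output on both instances. Apart from the $o(1)$ event, the same output cannot be a $\rho'$-approximate solution of both. A success probability of $\frac23$ therefore requires $T=\Omega(1/\delta)$.

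\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Part (ii) follows from Theorem~\ref{thm:DMM} and Lemma~\ref{lem:reduction}.

For (i), the plain base market has one worker and one firm, each of quota $r$, joined by $\lceil2r/\eta\rceil$ contracts. It is high. To modify it, place each contract independently in both of two sets $X$ and $Y$ with probability $\eta$, and otherwise in exactly one of them, chosen uniformly. Impose the additional quota $k=\lfloor(\frac12+\eta)r\rfloor$ on $X$ for the worker and on $Y$ for the firm. Both matroids are laminar. With probability $1-o(1)$ we have $|X\cap Y|\ge r$. Any $k$ contracts of $X\cap Y$ then form a maximal matching, so the modified market is low.

A query $Q$ is answered differently only if $|Q|\le r$ and $Q$ has more than $k$ contracts in $X$ or in $Y$, depending on the agent queried. Each of the two counts has mean at most $(1+\eta)r/2$. By Hoeffding's inequality, the probability is at most $\exp(-\eta^2r/2)$.

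Apply the construction of Lemma~\ref{lem:reduction} to both markets. The resulting instances have $\Theta(r)$ contracts and the same preferences and weights, and a query to them is answered by at most one query to the base market. This gives the bound $2^{\Omega(n)}$.
\end{proof}

\section{Beyond Ties}\label{sec:beyond}
We now allow more general orders $\succ_a$. The definitions of stability and boundedness are unchanged. So is the algorithm, apart from the choice of ranks and thresholds.

\subsection{Partial Orders}
For unit weights, the ratio $2$ is easy to attain and is optimal under the Unique Games Conjecture \cite{CKY}. We determine the optimal ratio for all parameters.

\begin{theorem}\label{thm:poset}
For $(\lambda_W,\lambda_F)$-bounded instances with arbitrary partial orders, one can find in polynomial time a stable matching $M$ such that $\omega(N)\le\max\{1,\Lambda\}\cdot\omega(M)$ for every matching $N$, stable or not. If $\Lambda>1$, then approximating $\omega(M_{\rm OPT})$ within any constant smaller than $\Lambda$ requires $2^{n^{\Omega(1)}}$ oracle calls.
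\end{theorem}
\begin{proof}
By increasing the parameters if necessary, we may assume $\Lambda\ge1$. For an agent $a$ and $e\in E_a$, let $\mu(e)=\min\{\omega(g)\mid g=e\text{ or }g\succ_a e\}$. Then $g\succ_a e$ implies $\mu(g)\ge\mu(e)$. We can therefore list $E_a$ as $g_1,\dots,g_d$ so that $\mu$ is nondecreasing and $g_j\succ_a g_i$ implies $j>i$. Put $\lo_a(g_j)=j$ and $\hi_a(e)=\min\{j\mid g_j\succ_a e\}-1$, with $\hi_a(e)=d$ if there is no such $j$.

Clearly $\lo_a\le\hi_a$ and (R1) holds. For (R2), let $\lo_a(g)>\hi_a(e)$ and put $g^*=g_{\hi_a(e)+1}$. Then $g^*\succ_a e$, and transitivity and \eqref{eq:bounded} give
\[
\omega(e)\le\lambda_a\mu(g^*)\le\lambda_a\mu(g)\le\lambda_a\omega(g).
\]

Set $\theta_a(e)=(\lambda_a/\Lambda)\,\omega(e)$ and compute an equilibrium. Its matching $M$ is stable by Lemma~\ref{lem:stable}. For any matching $N$, take the injection $\varphi$ of Lemma~\ref{lem:exchange} for $M_a$, $N_a$, and $k_a$, and let $g=\varphi(e)$. If $p_a(g)<p_a(e)$, then the contract $g'$ of Lemma~\ref{lem:inversion} satisfies
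\[
p_a(e)\le\omega(e)\le\lambda_a\omega(g')=\Lambda\,\theta_a(g')\le\Lambda\,p_a(g).
\]
Thus $p_a(N_a)\le\Lambda\,p_a(M_a)$ for every $a$, and \eqref{eq:split} gives $\omega(N)\le\Lambda\,\omega(M)$.

\smallskip
For the lower bound, let $t$ be a large integer, $r=t^3$, and $m=4r^2$. The plain instance has a worker $w$ and a firm $f$, each of quota $r$, joined by contracts $g_{ij}$ of weight $1$ for $1\le i,j\le m$. In addition, $w$ has pendant contracts $u_1,\dots,u_m$ of weight $\lambda_W$, and $f$ has pendant contracts $v_1,\dots,v_m$ of weight $\lambda_F$. The only strict preferences are $g_{ij}\succ_w u_i$ and $g_{ij}\succ_f v_j$.

In a stable matching, $w$ and $f$ are both full, so they hold the same number $z$ of pendant contracts. If $u_i$ and $v_j$ are both used, then $g_{ij}$ must be used too. Hence $z^2\le r$, and the optimum is at most $r+\Lambda\sqrt r$.

For the modified instance, form $X,Y\subseteq\{1,\dots,m\}$ by including each index in each set independently with probability $1/(2r)$. Give $w$ the additional quota $t^2$ on $Z=\{g_{ij}\mid i\in X,\,j\in Y\}$. With probability $1-o(1)$ we have $|X|,|Y|\ge r$. Take $t^2$ contracts from $Z$, together with $r-t^2$ contracts $u_i$ with $i\in X$ and $r-t^2$ contracts $v_j$ with $j\in Y$.

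This matching is stable. Both agents are full, so no pendant contract blocks it. An unused contract of $Z$ is not free for $w$, because of the new quota. A contract $g_{ij}\notin Z$ does not block, because $u_i$ or $v_j$ is unused. The weight is at least $\Lambda(r-t^2)$, so the ratio of the two optima is at least $\Lambda-o(1)$.

A query is answered differently only if it has at most $r$ contracts, more than $t^2$ of which lie in $Z$. Then more than $t$ of its first indices lie in $X$, or more than $t$ of its second indices lie in $Y$. This has probability at most $2\binom rt(2r)^{-t}\le2^{1-t}$. Since $n=\Theta(t^{12})$, the bound follows.
\end{proof}

\subsection{Interval Orders}
The order $\succ_a$ is an {\em interval order} if there are integers $1\le\lo_a(e)\le\hi_a(e)\le2n$ such that $g\succ_a e$ if and only if $\lo_a(g)>\hi_a(e)$. For unit weights, interval orders admit the same ratio as lists with ties \cite{CKY}. With weights, the answer depends on the constraints.

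\begin{theorem}\label{thm:interval}
Consider $(\lambda,\lambda)$-bounded instances with interval orders, where $\lambda>\frac12$ and hence $\rho=\lambda+\frac12$.
\begin{itemize}
\item[\rm(i)] For one-to-one markets, there is a polynomial-time $\rho$-approximation algorithm.
\item[\rm(ii)] If $\lambda<1$, then $\frac{3\lambda}{1+\lambda}>\rho$, and any constant ratio below $\frac{3\lambda}{1+\lambda}$ requires $2^{n^{\Omega(1)}}$ oracle calls, even for laminar matroids.
\end{itemize}
\end{theorem}
\begin{proof}
(i) We let a linear program choose the thresholds. The use of a linear program to guide tie-breaking goes back to \cite{IMY14}. For $z\in\R_+^E$ and $g\in E_a$, put $\beta_a(g)=z(\{e\in E_a\mid g\succ_a e\})$. Let $z$ maximize $\sum_e\omega(e)z(e)$ subject to
\[
z(E_a)\le1\ \text{ for every agent }a,\qquad \beta_w(g)+\beta_f(g)\le1\ \text{ for every }g\in E_w\cap E_f.
\]
The incidence vector of any stable matching is feasible, so the optimal value is at least $\omega(M_{\rm OPT})$.

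The function $\psi(\beta)=\lambda\beta/(\lambda-\frac12+\beta)$ is increasing and concave on $[0,1]$, and $\psi(\frac12)=\frac12$. Hence $\psi(\beta_w(g))+\psi(\beta_f(g))\le1$, and we can choose thresholds with $\theta_a(g)\ge\psi(\beta_a(g))\,\omega(g)$. Use the interval endpoints as ranks and compute an equilibrium. Its matching $M$ is stable by Lemma~\ref{lem:stable}. We claim that every agent $a$ satisfies
\begin{equation}\label{eq:LP}
\sum_{e\in E_a}z(e)\,p_a(e)\le\rho\cdot p_a(M_a).
\end{equation}
Summing this over all agents proves (i).

If $M_a=\emptyset$, then all keys and shares at $a$ are zero. Otherwise $M_a=\{g\}$, where $g$ has the largest key. Put $s=p_a(g)$. If no contract of $a$ has a share greater than $s$, then \eqref{eq:LP} is clear. Otherwise, by Lemma~\ref{lem:inversion}, every such contract $e$ has $\hi_a(e)<h_a(s)$. Choose $g'$ with $\lo_a(g')=h_a(s)$ and $\theta_a(g')\le s$, and put $\beta=\beta_a(g')$. The contracts worse than $g'$ have shares at most $\lambda\omega(g')$, and all others have shares at most $s$. The left side of \eqref{eq:LP} is therefore at most
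\[
\beta\lambda\,\omega(g')+(1-\beta)s=\bigl(\lambda-\tfrac12+\beta\bigr)\psi(\beta)\,\omega(g')+(1-\beta)s\le\bigl(\lambda+\tfrac12\bigr)s.
\]

\smallskip
(ii) The inequality holds because $3\lambda-(1+\lambda)(\lambda+\frac12)=(1-\lambda)(\lambda-\frac12)>0$. Let $t$ be a large integer and $r=t^2$. The plain instance has a worker $w$ of quota $2r$ and firms $f,f'$ of quota $r$. A set $G$ of $r$ contracts of weight $1$ joins $w$ and $f$. A set $C$ of $8r^2$ contracts of weight $\lambda$ joins $w$ and $f'$. Each of $w$ and $f$ has $r$ pendant contracts of weight $\lambda$. The only strict preferences are that $w$ and $f$ prefer the contracts of $G$ to their pendant contracts. These are interval orders, represented by $[2,2]$ for $G$, $[1,2]$ for $C$, and $[1,1]$ for pendant contracts.

Suppose that a matching misses some $g\in G$. Then $f$ has a vacancy or holds a pendant contract. So does $w$, who holds at most $r$ contracts of $C$. Thus $g$ blocks the matching. Every stable matching therefore contains $G$ and has weight at most $(1+\lambda)r$.

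For the modified instance, form $X\subseteq C$ by including each contract independently with probability $1/(4r)$, and give $w$ the additional quota $r+t$ on $G\cup X$. With probability $1-o(1)$ we have $|X|\ge r$. Take $r$ contracts of $X$, $t$ contracts of $G$, and $r-t$ pendant contracts of each of $w$ and $f$. The agents $w,f,f'$ are all full, so no contract outside $G$ blocks this matching. An unused contract of $G$ is not free for $w$, because of the new quota. The matching is thus stable, and its weight is at least $\lambda(3r-2t)$.

A query is answered differently only if it has at most $2r$ contracts, more than $t$ of which lie in $X$. This has probability at most $\binom{2r}{t}(4r)^{-t}\le2^{-t}$. Since $n=\Theta(t^4)$, the bound follows.
\end{proof}

\begin{remark}
The ratio in Theorem~\ref{thm:interval}(i) is optimal under the assumptions of Theorem~\ref{thm:DMM}, by Theorem~\ref{thm:lower}(ii). We have not determined the optimal ratio for weighted instances that combine interval orders with general matroids. For $\lambda_W=\lambda_F=1$, our results place it between $\frac32$ and $2$.
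\end{remark}

\end{document}
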